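\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\KK{{\mathbb K}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\one{{\mathbf 1}}
\newcommand\SetOf[2]{\bigl\{#1 \bigm| #2\bigr\}}
\newcommand\scp[2]{\langle #1,#2\rangle}
\DeclareMathOperator\val{val}
\DeclareMathOperator\trop{trop}
\DeclareMathOperator\VR{VR}
\DeclareMathOperator\VD{VD}
\DeclareMathOperator\PR{PR}
\DeclareMathOperator\PD{PD}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting tropical Voronoi diagrams point by point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

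\begin{abstract}
  Com\u{a}neci and Joswig showed that the asymmetric tropical Voronoi diagram of a super-discrete set in general position is the tropicalization of a farthest power diagram over real Puiseux series.
  We give a short proof, which needs nothing beyond Cramer's rule.
  It treats the cells of all dimensions at once, and it does not require the sites to be discrete in any sense.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
An asymmetric tropical Voronoi diagram records which sites are nearest to each point of $\RR^n/\RR\one$, when distances are measured with a simplex as the unit ball.
Amini and Manjunath \cite{AM} used these diagrams in their Riemann--Roch theory for lattices.
Com\u{a}neci and Joswig \cite[Theorem~21]{CJ} related them to power diagrams \cite{Aur} over real Puiseux series.
Their result concerns any lift of a super-discrete set of sites in general position.
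It says that the valuation takes the farthest power regions onto the Voronoi regions, and that this identifies the two intersection posets.

The proof in \cite{CJ} works with systems of inequalities.
First the sites are sorted by sign patterns, and Dickson's lemma shows that finitely many of them suffice to describe a region, both tropically and over Puiseux series.
Then a computation with tropical determinants shows that the finite system is tropically sign generic.
Finally, the lifts are supplied by a general theorem on sign generic tropical polyhedra \cite[Theorem~8.12]{ETC}; see also \cite{ABGJ}.
A related criterion of Allamigeon, Gaubert and Skomra \cite[Corollary~4.8]{AGS} applies to finite systems whose tropical solution set is the closure of its interior.
It rests on the structure theory of tropicalized semialgebraic sets.

Here we lift one point at a time, and none of these tools is needed.
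A point has at most $n$ nearest sites.
Keeping them tied amounts to one square linear system, which is diagonal up to terms of lower order (Lemma~\ref{lem:lift}).
All other sites, however many, lose already at the level of valuations.
To compare the posets it then suffices to look at one point in each cell (Lemma~\ref{lem:corner}).
This proves the theorem of Com\u{a}neci and Joswig for every set in general position (Theorem~\ref{thm:main}).
Their polyhedrality results, which are no longer part of the argument, get a short separate proof (Proposition~\ref{prop:finite}).

Both lemmas have their roots in the theory of Scarf complexes, whose relevance to simplicial distances was noted by Manjunath \cite[\S2.4.3]{Man}.
B\'ar\'any, Howe and Scarf \cite{BHS} and Bayer, Peeva and Sturmfels \cite{BPS} realize these complexes on convex hulls of exponentiated points.
The point in Lemma~\ref{lem:corner} is, up to sign, the usual least common multiple label of a Scarf face.
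The closest precedent for Lemma~\ref{lem:lift} is due to Bayer and Sturmfels \cite[\S2]{BS}.
For integer exponents and the monomial lift, they support a Scarf face by a hyperplane found by inverting matrices with a dominant diagonal.
We adapt this idea to arbitrary lifts and to every point of a cell, and we group the coordinates so that a single system produces the prescribed valuation.
For finitely many monomials, Develin and Yu \cite[\S3]{DY} showed by an acyclicity argument that Scarf faces persist in all lifts; see also Loho and Smith \cite[\S6]{LS}.

\section{Voronoi cells and power cells}
\noindent
This section recalls the setting of \cite{CJ}.
Let $n\geq2$, let $\one$ be the all ones vector, and let $\cH\cong\RR^n/\RR\one$ be the hyperplane in $\RR^n$ where the coordinates sum to zero.
Vectors are compared coordinatewise.
We fix an arbitrary nonempty set $S\subset\cH$ of \emph{sites}.
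It is in \emph{general position} if $a_i\neq b_i$ for all distinct $a,b\in S$ and all $i\in[n]$.

The \emph{asymmetric tropical distance} from $x\in\cH$ to a site $a$ equals $n f_a(x)$, where
\[
  f_a(x) \ := \ \max_{i\in[n]}\,(x_i-a_i) \enspace .
\]
We use this formula for all $x\in(\RR\cup\{-\infty\})^n$.
Note that $f_a(x)=0$ means that $x\leq a$, with equality in at least one coordinate.
For $x\in\RR^n$ let
\[
  D(x) \ := \ \SetOf{a\in S}{f_a(x)\leq f_b(x) \text{ for all } b\in S}
\]
be the set of nearest sites.
The \emph{Voronoi cell} of a nonempty set $T\subseteq S$ is
\[
  V(T) \ := \ \SetOf{x\in\RR^n}{T\subseteq D(x)} \enspace .
\]
It is invariant under adding multiples of $\one$, so it can equally be read as a subset of $\RR^n/\RR\one$ or of $\cH$.
The cell $V(T)$ is the intersection of the \emph{Voronoi regions} $\VR(a):=V(\{a\})$ for $a\in T$.
The \emph{Voronoi diagram} $\VD(S)$ is the set of all Voronoi cells, ordered by inclusion.

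Let $\KK$ be the field of generalized dual Puiseux series \cite[\S2.7]{ETC}.
A nonzero element has the form $\bm u=\alpha_0t^{r_0}+\alpha_1t^{r_1}+\cdots$, with real coefficients, $\alpha_0\neq0$, and real exponents $r_0>r_1>\cdots$ which are finite in number or tend to $-\infty$.
It is positive if $\alpha_0>0$, and its \emph{(dual) valuation} is $\val^*(\bm u)=r_0$.
We put $\val^*(0)=-\infty$.
On nonnegative series $\val^*$ is weakly increasing, and it turns sums into maxima and products into sums.
The series of valuation at most zero form a ring, on which taking the constant term is a ring homomorphism $\bm u\mapsto\overline{\bm u}$ to $\RR$.

A \emph{lift} $\bm S$ of $S$ consists of one vector $\bm a\in\KK_{>0}^n$ with $\val^*(\bm a)=-a$ for each site $a$.
We fix an arbitrary lift.
Writing $\scp{\bm a}{\bm x}=\sum_i\bm a_i\bm x_i$, we have
\begin{equation}\label{eq:val}
  \val^*\scp{\bm a}{\bm x} \ = \ f_a(\val^*(\bm x)) \qquad\text{for all } \bm x\in\KK_{\geq0}^n \enspace .
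\end{equation}
As in \cite{CJ}, the point $\bm a$ carries the weight $\|\bm a\|^2$.
Its \emph{farthest power region} $\PR(\bm a)$ consists of those $\bm x\in\KK_{\geq0}^n$ for which $\bm a$ maximizes $\|\bm x-\bm a\|^2-\|\bm a\|^2=\|\bm x\|^2-2\scp{\bm a}{\bm x}$ over $\bm S$.
So the regions of the sites in a nonempty set $T\subseteq S$ intersect in the cone
\[
  P(T) \ := \ \SetOf{\bm x\in\KK_{\geq0}^n}{\scp{\bm a}{\bm x}\leq\scp{\bm b}{\bm x}\text{ for all } a\in T \text{ and } b\in S} \enspace .
\]
These \emph{power cells}, ordered by inclusion, form the \emph{farthest power diagram} $\PD(\bm S)$.
The image in $\RR^n$ of a power cell $C$ under the valuation is denoted by
\[
  \trop(C) \ := \ \val^*(C\cap\KK_{>0}^n) \enspace .
\]

\section{Lifting to Puiseux series}
\noindent
The obvious lift of a point $x$ is $(t^{x_1},\dots,t^{x_n})$.
It may break the ties among the nearest sites, but one scaling factor for each of these sites restores them.

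\begin{lemma}\label{lem:lift}
  Let $S$ be in general position, and let $x\in\RR^n$ be a point for which $D=D(x)$ is nonempty.
  Then there is $\bm x\in P(D)\cap\KK_{>0}^n$ with $\val^*(\bm x)=x$.
\end{lemma}
\begin{proof}
  Adding $r\one$ to $x$ corresponds to multiplying $\bm x$ by $t^r$, so we may assume that $f_a(x)=0$ for all $a\in D$.
  Then $x\leq a$ for $a\in D$, and the sets $\{i \mid x_i=a_i\}$ for $a\in D$ are nonempty.
  By general position they are pairwise disjoint; in particular, $D$ is finite.
  Enlarge them in any way to a partition of $[n]$ into blocks $B_a$, for $a\in D$.
  With unknowns $\bm\lambda_b\in\KK$, put
  \[
    \bm x_i \ = \ \bm\lambda_b\, t^{x_i} \qquad\text{for } b\in D \text{ and } i\in B_b \enspace .
  \]
  The equations $\scp{\bm a}{\bm x}=1$ for $a\in D$ form the square system
  \begin{equation}\label{eq:system}
    \bm M\bm\lambda \ = \ \one \,, \qquad\text{where}\quad \bm M_{ab} \ = \ \sum_{i\in B_b}\bm a_i\, t^{x_i} \enspace .
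  \end{equation}
  The entry $\bm M_{ab}$ is positive.
  Its valuation $\max_{i\in B_b}(x_i-a_i)$ is zero if $a=b$ and negative otherwise.
  Hence the real matrix $\overline{\bm M}$ of constant terms is diagonal, with positive diagonal entries.
  It follows that $\det\bm M$ has valuation zero, and by Cramer's rule \eqref{eq:system} has a solution whose entries have valuation at most zero.
  Taking constant terms in \eqref{eq:system} gives $\overline{\bm\lambda}_b=1/\overline{\bm M}_{bb}>0$.
  So each $\bm\lambda_b$ is positive of valuation zero, which means that $\bm x\in\KK_{>0}^n$ and $\val^*(\bm x)=x$.

  For every site $c\notin D$ we get $\val^*\scp{\bm c}{\bm x}=f_c(x)>0$ from \eqref{eq:val}, and thus $\scp{\bm c}{\bm x}>1$.
  Therefore $\bm x\in P(D)$.
\end{proof}

The second lemma provides a point from which the sites of a cell can be read off.

\begin{lemma}\label{lem:corner}
  Let $S$ be in general position, and let $T\subseteq S$ be nonempty with $P(T)\neq\{0\}$.
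  Then $|T|\leq n$, and the coordinatewise minimum $m$ of $T$ satisfies $D(m)=T$.
\end{lemma}
\begin{proof}
  Take a nonzero $\bm x\in P(T)$, scaled so that $\scp{\bm a}{\bm x}=1$ for all $a\in T$.
  Let $x=\val^*(\bm x)$, where entries $-\infty$ are allowed.
  By \eqref{eq:val} we have $f_a(x)=0$ for $a\in T$ and $f_b(x)\geq0$ for $b\in S$.
  Each site in $T$ thus shares a coordinate with $x$, and general position yields $|T|\leq n$.

  Now $x\leq m\leq a$ for all $a\in T$.
  Hence $f_b(m)\geq f_b(x)\geq0$ for $b\in S$, and $f_a(m)=0$ for $a\in T$.
  This shows $T\subseteq D(m)$.

  Conversely, if $b\in D(m)$, then $f_b(m)=0$.
  So $b_i=m_i=a_i$ for some $i\in[n]$ and some $a\in T$, and general position forces $b=a$.
\end{proof}

The following contains \cite[Theorem~21]{CJ}, where it is also assumed that $S$ is super-discrete and that $\bm S$ lies on the hypersurface $\bm\cH=\{\bm x\in\KK_{>0}^n\mid \bm x_1\cdots\bm x_n=1\}$.

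\begin{theorem}\label{thm:main}
  Let $S\subset\cH$ be any nonempty set in general position, and let $\bm S$ be any lift.
  Then $\trop(P(T))=V(T)$ for every nonempty $T\subseteq S$.
  In particular, $\trop(\PR(\bm a))=\VR(a)$ for every site $a$.
  Moreover, the map $\trop:\PD(\bm S)\to\VD(S)$ is an isomorphism of posets.
\end{theorem}
\begin{proof}
  Applying $\val^*$ to the inequalities which define $P(T)$ gives $\trop(P(T))\subseteq V(T)$, by \eqref{eq:val}.
  Conversely, Lemma~\ref{lem:lift} lifts each $x\in V(T)$ to a positive point of $P(D(x))\subseteq P(T)$.
  So $\trop$ maps $\PD(\bm S)$ onto $\VD(S)$, and by its definition it preserves inclusions.

  It remains to show that $V(T)\subseteq V(U)$ implies $P(T)\subseteq P(U)$, for then $\trop$ is injective and its inverse preserves inclusions, too.
  This is clear if $P(T)=\{0\}$.
  Otherwise the point $m$ from Lemma~\ref{lem:corner} lies in $V(T)$ and hence in $V(U)$.
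  Thus $U\subseteq D(m)=T$, which gives $P(T)\subseteq P(U)$.
\end{proof}

\begin{remark}
  The statement does not depend on the conventions chosen.
  Dividing a positive lift of $x\in\cH$ by the geometric mean of its coordinates leaves its valuation unchanged, and so $\val^*(P(T)\cap\bm\cH)=V(T)\cap\cH$.
  By Lemma~\ref{lem:corner} and Theorem~\ref{thm:main} we have $P(T)=\{0\}$ if and only if $V(T)=\emptyset$, so these trivial cells may be kept or discarded on both sides.
  Finally, with $t^{-\infty}=0$, the construction in Lemma~\ref{lem:lift} also lifts points with some, but not all, coordinates $-\infty$ to the boundary of $\KK_{\geq0}^n$.
\end{remark}

\begin{remark}
  For lattices, \cite[\S7]{CJ} asks for general position only of those pairs of sites whose Voronoi regions meet.
  Theorem~\ref{thm:main} holds under this weaker hypothesis, since we never compared any other pairs.
  In Lemma~\ref{lem:lift} the two regions share $x$, and at the end of Lemma~\ref{lem:corner} they share $m$.
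  For the bound $|T|\leq n$, the second paragraph of that proof, applied to any two sites in $T$, shows that their regions meet.
\end{remark}

\begin{example}
  Let $S$ consist of $a=(0,0,0)$ and $b=(1,1,-2)$, with the lifts $\bm a=(1,1,1)$ and $\bm b=(t^{-1},t^{-1},t^2)$.
  The point $x=(0,0,-2)$ lies in both Voronoi regions.
  Its obvious lift $(1,1,t^{-2})$ has the scalar products $2+t^{-2}$ with $\bm a$ and $1+2t^{-1}$ with $\bm b$, so it misses $\PR(\bm a)$.
  The blocks are $B_a=\{1,2\}$ and $B_b=\{3\}$, and we find
  \[
    \bm M \ = \ \begin{pmatrix} 2 & t^{-2}\\ 2t^{-1} & 1\end{pmatrix} \,,\qquad
    \bm\lambda_a \ = \ \frac{1-t^{-2}}{2(1-t^{-3})} \,,\qquad
    \bm\lambda_b \ = \ \frac{1-t^{-1}}{1-t^{-3}} \enspace .
  \]
  The corrected lift $(\bm\lambda_a,\bm\lambda_a,\bm\lambda_bt^{-2})$ lies in both power regions.
\end{example}

\section{The role of super-discreteness}
\noindent
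The set $S$ is \emph{super-discrete} if each of the sets $S_i=\{s_i\mid s\in S\}$ has only finitely many elements in any bounded interval.
What this condition adds to Theorem~\ref{thm:main} is that finitely many inequalities describe each region.
This was shown in \cite[Theorem~17 and Lemma~20]{CJ}.
As there, we use Dickson's lemma, which says that every subset of $\ZZ_{\geq0}^n$ has finitely many minimal elements \cite[Theorem~2.1.1]{HH}.
One application covers both kinds of regions.

\begin{proposition}\label{prop:finite}
  Let $S$ be super-discrete, and let $a\in S$.
  Then there is a finite set $F\subseteq S\setminus\{a\}$ such that the inequalities $f_a(x)\leq f_b(x)$ for $b\in F$ define $\VR(a)$.
  If $S$ is also in general position, then the inequalities $\scp{\bm a}{\bm x}\leq\scp{\bm b}{\bm x}$ for $b\in F$ define $\PR(\bm a)$ in $\KK_{\geq0}^n$.
\end{proposition}
\begin{proof}
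  For a site $b$ let $\rho_i(b)$ be the number of $r\in S_i$ with $b_i\leq r\leq a_i$.
  By Dickson's lemma there is a finite set $F\subseteq S\setminus\{a\}$ such that for each site $c\notin F\cup\{a\}$ some $b\in F$ satisfies $\rho(b)\leq\rho(c)$.
  For such a pair, $b_i\leq a_i$ implies $c_i\leq b_i$.

  Suppose that $f_a(x)\leq f_b(x)$, and choose $i$ with $f_b(x)=x_i-b_i$.
  Then $x_i-a_i\leq x_i-b_i$, so $b_i\leq a_i$, and
  \[
    f_a(x) \ \leq \ x_i-b_i \ \leq \ x_i-c_i \ \leq \ f_c(x) \enspace .
  \]
  Thus the inequality for $c$ is redundant.
  In general position the middle inequality is strict.
  The same computation applies to $x=\val^*(\bm x)$ for any nonzero $\bm x\in\KK_{\geq0}^n$, as the chosen coordinate $x_i$ is finite.
  By \eqref{eq:val} it shows that $\scp{\bm a}{\bm x}\leq\scp{\bm b}{\bm x}$ implies $\scp{\bm a}{\bm x}<\scp{\bm c}{\bm x}$.
\end{proof}

Our last example shows that Theorem~\ref{thm:main} reaches beyond the polyhedral case.

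\begin{example}
  Let $S$ consist of the origin and the points $(k+\tfrac1k,-\tfrac1k,-k)$ for all integers $k\geq1$.
  By \cite[Example~4]{CJ} the Voronoi region of the origin is not a tropical polyhedron, so no reduction to finitely many sites is possible.
  Still, $S$ is in general position.
  Hence, for every lift $\bm S$, that region is the image of a farthest power region, and $\PD(\bm S)$ is isomorphic to $\VD(S)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABGJ}
X.~Allamigeon, P.~Benchimol, S.~Gaubert and M.~Joswig,
\emph{Tropicalizing the simplex algorithm},
SIAM J. Discrete Math. \textbf{29} (2015), 751--795.

\bibitem{AGS}
X.~Allamigeon, S.~Gaubert and M.~Skomra,
\emph{Tropical spectrahedra},
Discrete Comput. Geom. \textbf{63} (2020), 507--548.

\bibitem{AM}
O.~Amini and M.~Manjunath,
\emph{Riemann--Roch for sub-lattices of the root lattice $A_n$},
Electron. J. Combin. \textbf{17} (2010), Research Paper 124.

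\bibitem{Aur}
F.~Aurenhammer,
\emph{Power diagrams: properties, algorithms and applications},
SIAM J. Comput. \textbf{16} (1987), 78--96.

\bibitem{BHS}
I.~B\'ar\'any, R.~Howe and H.~E.~Scarf,
\emph{The complex of maximal lattice free simplices},
Math. Programming \textbf{66} (1994), 273--281.

\bibitem{BPS}
D.~Bayer, I.~Peeva and B.~Sturmfels,
\emph{Monomial resolutions},
Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem{BS}
D.~Bayer and B.~Sturmfels,
\emph{Cellular resolutions of monomial modules},
J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{CJ}
A.~Com\u{a}neci and M.~Joswig,
\emph{Asymmetric tropical distances and power diagrams},
Algebr. Comb. \textbf{6} (2023), 1211--1233.
Statement numbers and the description of proofs refer to the preprint arXiv:2206.09163 of June 2022.

\bibitem{DY}
M.~Develin and J.~Yu,
\emph{Tropical polytopes and cellular resolutions},
Experiment. Math. \textbf{16} (2007), 277--291.

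\bibitem{HH}
J.~Herzog and T.~Hibi,
\emph{Monomial ideals},
Graduate Texts in Mathematics 260, Springer, London, 2011.

\bibitem{ETC}
M.~Joswig,
\emph{Essentials of tropical combinatorics},
Graduate Studies in Mathematics 219, American Mathematical Society, Providence, RI, 2021.

\bibitem{LS}
G.~Loho and B.~Smith,
\emph{Face posets of tropical polyhedra and monomial ideals},
arXiv:1909.01236.

\bibitem{Man}
M.~Manjunath,
\emph{The Laplacian lattice of a graph under a simplicial distance function},
European J. Combin. \textbf{34} (2013), 1051--1070; arXiv:1111.7246.

\end{thebibliography}

\end{document}
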